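\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Spec}{Spec}
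\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{Galois Groups of Difference Equations of Arbitrary Order\\
on Elliptic Curves and Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the direct problem of difference Galois theory on elliptic curves: there is an algorithm that computes the Galois group of any linear difference system with non-torsion step. The same holds on abelian varieties of any dimension, on all commutative algebraic groups, and over the fields obtained from these by adjoining sums and products. When the step is independent of the singularities, we also prove a closed formula: the Galois group is the Zariski closure of the group generated by the values of the matrix of the system. By the Schneider--Lang theorem, this formula applies to every system with algebraic coefficients and algebraic step.
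\end{abstract}

\section{Introduction}

Let $\cA$ be a complex abelian variety, for instance an elliptic curve, with group law $\oplus$. Fix a point $h$ whose multiples are Zariski dense in $\cA$. On an elliptic curve, this means that $h$ has infinite order. We consider linear difference systems
\begin{equation}\label{sys}
Y(z\oplus h)=A(z)Y(z),\qquad A\in\GL_n(\CC(\cA)).
\end{equation}
The Galois group of \eqref{sys} is an algebraic subgroup of $\GL_n(\CC)$ which encodes the algebraic relations between the solutions. The \emph{direct problem} is to determine this group from $A$ and $h$.

Dreyfus and Roques \cite{DR} took up this problem for equations of order two on elliptic curves. They reduced it to equations of Riccati type and settled it for several families. Their main example is the discrete Lam\'e equation
\begin{equation}\label{lame}
\Delta_h^2y=(\alpha\wp+\beta)y,\qquad \Delta_hy(z)=\frac{y(z+h)-y(z)}h,
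\end{equation}
whose group is $\GL_2(\CC)$ when the curve and the numbers $h\ne0$, $\alpha\neq0$, $\beta$ are algebraic. We solve the problem in every order and every dimension.

\begin{thmA}
There is an algorithm which, given $\cA$, $h$ and $A$, computes the Galois group of \eqref{sys} and the ideal of algebraic relations between the entries of a fundamental matrix. The same is true for a dense translation on any connected commutative algebraic group. More generally, it is true over any difference field obtained from $\CC(\cA)$ by adjoining finitely many sums and products without creating new constants (Definition~\ref{tower}).
\end{thmA}

For most steps $h$, the answer can be read off from the matrix. Let $P_1,\dots,P_s$ be the prime divisors along which $A$ or $A^{-1}$ has a pole, and let $t_h$ be the translation by $h$. We call \eqref{sys} \emph{non-resonant} if the subgroup of $\Pic(\cA)$ generated by the $P_i$ contains no non-zero class of the form $t_h^*D-D$. On an elliptic curve, this says that no non-zero multiple of $h$ lies in the group generated by the differences of the points $P_i$.

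\begin{thmB}
The Galois group of a non-resonant system \eqref{sys} is the Zariski closure of the group generated by the matrices $A(z)$, $z\notin P_1\cup\dots\cup P_s$. The system is non-resonant whenever $\cA$ and $A$ are defined over $\Qb$ and $h$ is the exponential of an algebraic tangent vector.
\end{thmB}

Thus the theorem of \cite{DR} on \eqref{lame} is an instance of a statement that holds for all equations.

Some words on the meaning of Theorem~A are needed. The input involves finitely many complex numbers, and we assume that the field they generate is given by generators and relations. Nothing is assumed about the singularities. The algorithm uses exhaustive enumeration, and we make no claim about its complexity. Our base field is $\CC(\cA)$. The larger base field used in \cite{DR} is dealt with in Section~\ref{sec:K}.

Difference Galois theory is developed in the book of van der Put and Singer \cite{vdPS}. Over the projective line, Hendriks \cite{Hen97,Hen98} solved the direct problem in order two. Feng \cite{Feng} solved it in every order for the shift, following Hrushovski's work \cite{Hru} on differential equations. On elliptic curves, Dreyfus and Poulet \cite{DP} gave criteria in order three, and Combot \cite{Com} gave an algorithm for hyperexponential solutions. Differential transcendence in order two is studied in \cite{ADR}. To our knowledge, no algorithm for the Galois group in arbitrary order was known on an elliptic curve, or over any base field of transcendence degree greater than one. Such groups are the ones that enter the discrete Morales--Ramis theory \cite{CR}.

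Our proof owes several ideas to earlier work. The plan of testing finitely many representations, and of treating tori separately, comes from \cite{CS,Hru,Feng}. The use of Jordan's theorem goes back to Singer \cite{Sin81}. Section~\ref{sec:step} adapts the methods of Karr \cite{Karr}, Petkov\v sek \cite{Pet}, Singer \cite{Sin91}, and Abramov, Bronstein, Petkov\v sek and Schneider \cite{ABPS}. In all these settings, degrees are bounded by working at an invariant divisor at infinity, and an abelian variety has no such divisor. We use instead the fact that $D\mapsto t_h^*D-D$ embeds the N\'eron--Severi group in $\Pic^0(\cA)$. It determines the numerical class of an invariant line from local data at the singularities. For order two on a curve, this mechanism appears in \cite[Proposition~4.5]{DR}. The last step in the proof of Theorem~B is the difference analogue of the criterion for reduced forms in \cite{ACW}.

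Here is the plan. Section~\ref{sec2} recalls what we need from difference Galois theory and introduces our base fields. Section~\ref{sec3} deals with linear relations between points and between divisors. In Section~\ref{sec4} we compute the invariant lines of a difference module. Theorem~A is proved in Section~\ref{sec5}. Section~\ref{sec6} contains the proof of Theorem~B and applications, including discrete Lam\'e equations of any order.

\section{Difference Galois theory: background and complements}\label{sec2}

\subsection{Picard--Vessiot rings and torsors}

Let $k$ be a field of characteristic zero with an automorphism $\phi$, and suppose that $C=k^\phi$ is algebraically closed. An element with finite $\phi$-orbit is algebraic over $C$, so $k^{\phi^m}=C$ for all $m\ge1$. By considering minimal polynomials, one sees that the same holds in any finite extension of $k$ to which $\phi^m$ extends. We put
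\[
\Cob(k)=\{\phi(g)/g : g\in k^\times\}.
\]

A \emph{difference module} is a finite-dimensional $k$-vector space $M$ with a bijective $\phi$-semilinear map $\Phi$. In a basis, $M=k^n$ and $\Phi(v)=B\phi(v)$ with $B\in\GL_n(k)$. A line $kv$ is \emph{invariant} if $\Phi(v)=\lambda v$ for some $\lambda\in k^\times$. Its \emph{class} is the image of $\lambda$ in $k^\times/\Cob(k)$, and the class determines the line up to isomorphism. Let $\Soc(M)$ be the sum of all invariant lines. It is the direct sum of some of them, and every invariant line is isomorphic to one of the summands. In particular, only finitely many classes occur in $M$. This last fact holds over any difference field.

To a system $\phi(Y)=AY$ with $A\in\GL_n(k)$ we attach the ring
\[
R_0=k[U,\det(U)^{-1}],\qquad \phi(U)=AU,
\]
where $U$ is a matrix of indeterminates. The group $\GL_n(C)$ acts on $R_0$ by $U\mapsto Ug$. Let $\fm$ be maximal among the proper $\phi$-stable ideals. Then $S=R_0/\fm$ is a \emph{Picard--Vessiot ring}, $\fm$ is the ideal of relations between the entries of a fundamental matrix, and the stabilizer $G\subset\GL_n(C)$ of $\fm$ is the \emph{Galois group}. We use the following facts from \cite[Chapter~1]{vdPS}.
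\begin{itemize}
\item The ring $S$ is reduced, $S^\phi=C$, and $\Spec S$ is a $G_k$-torsor.
\item Suppose that $S\otimes_kM$ has a basis of fixed vectors. Then $N\mapsto(S\otimes_kN)^\phi$ is a bijection from the submodules of $M$ to the $G$-stable subspaces of $(S\otimes_kM)^\phi$. Moreover, $M$ is trivial if and only if $G$ acts trivially on this space.
\end{itemize}

\begin{Lemma}\label{torsor}
Let $I\subset\fm$ be a $\phi$-stable ideal and put $R=R_0/I$. Let $H\subset\GL_n(C)$ be a closed subgroup stabilizing $I$, such that $Z=\Spec R$ is an $H_k$-torsor.
\begin{enumerate}
\item We have $G\subset H$, with equality if and only if $I=\fm$.
\item For a representation $W$ of $H$, the space $W_Z=(R\otimes_CW)^H$ is a difference module of dimension $\dim W$. This construction is compatible with tensor products, and $(S\otimes_kW_Z)^\phi=W$ as representations of $G$.
\end{enumerate}
\end{Lemma}

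\begin{proof}
If $z$ is a geometric point of $\Spec S$, then the geometric points of $\Spec S$ and of $Z$ are $zG$ and $zH$. Both schemes are reduced, which gives (1). Descent along the torsor gives $R\otimes_kW_Z=R\otimes_CW$. Hence $S\otimes_kW_Z=S\otimes_CW$, with $G$ acting diagonally on the right-hand side. Now take $\phi$-invariants.
\end{proof}

\subsection{Towers over abelian varieties}

\begin{Definition}\label{tower}
A \emph{tower} is a difference field $k=C(\cA)(x_1,\dots,x_r)$ with the following properties.
\begin{itemize}
\item $\cA$ is an abelian variety over $C$, possibly zero, and $\phi(f)=f\circ t_h$ on $C(\cA)$ for some $h\in\cA(C)$.
\item Each $x_i$ is transcendental over $k_{i-1}=C(\cA)(x_1,\dots,x_{i-1})$. It is either a \emph{sum}, meaning that $\phi(x_i)-x_i\in k_{i-1}$, or a \emph{product}, meaning that $\phi(x_i)/x_i\in k_{i-1}$.
\item $k^\phi=C$.
\end{itemize}
\end{Definition}

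The last condition implies that $\ZZ mh$ is Zariski dense in $\cA$ for every $m\ge1$. Indeed, otherwise a quotient of $\cA$ would carry non-constant periodic functions. If $(k,\phi)$ is a tower, so is $(k,\phi^m)$. The towers with $\cA=0$ are Karr's $\Pi\Sigma$-fields, in the form used in \cite{ABPS}. They include $C(x)$ with the shift or with a $q$-dilation.

\begin{Remark}\label{commutative}
A connected commutative algebraic group with a dense translation gives a tower. By Chevalley's theorem, the group is a torsor under $L=\Gm^s\times\Ga^t$ over an abelian variety $\cA$. This torsor is generically trivial. The translation commutes with $L$, so in a rational trivialization it acts on the fibres through an element of $L(C(\cA))$.
\end{Remark}

Let $k(x)$ be a tower whose last generator is $x$. We call a monic irreducible polynomial $p\in k[x]$ \emph{ordinary}, except when $x$ is a product and $p=x$. Up to factors in $k^\times$, the automorphism $\phi$ permutes the ordinary polynomials.

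\begin{Lemma}\label{ordinary}
Every ordinary polynomial has an infinite orbit.
\end{Lemma}

\begin{proof}
Suppose that $\phi^m(p)\in k^\times p$, and compare leading coefficients. If $x$ is a sum, then $p$ is fixed by $\phi^m$. If $x$ is a product, then $p/x^{\deg p}$ is fixed by $\phi^m$. Neither element lies in $C$.
\end{proof}

\begin{Lemma}\label{finite}
Let $(k,\phi)$ be a tower. Let $k'$ be a finite extension of $k$, with an automorphism extending $\phi$. Then $k'$ is isomorphic to a tower.
\end{Lemma}

\begin{proof}
We have already noted that the constants of $k'$ are $C$. We argue by induction on $r$.

If $r=0$, let $\pi\colon\cA'\to\cA$ be the normalization of $\cA$ in $k'$. The branch locus is a proper closed subset stable under $t_h$, so it is empty. By the Serre--Lang theorem \cite[\S18]{Mum}, $\cA'$ is an abelian variety and $\pi$ is an isogeny. The automorphism of $\cA'$ is a group automorphism $u$ followed by a translation, and $\pi u=\pi$. The image of $u-1$ is connected and finite, so $u=1$.

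Now let $k=k_0(x)$, and let $k_0'$ be the algebraic closure of $k_0$ in $k'$. By induction, $k_0'$ is a tower, and hence so is $k'_0(x)$. The field $k'$ defines a geometrically connected cover of the $x$-line over $k_0'$. Its branch locus is finite and $\phi$-stable. By Lemma~\ref{ordinary}, it lies in $\{\infty\}$ if $x$ is a sum, and in $\{0,\infty\}$ if $x$ is a product. In the first case, Hurwitz's formula gives $k'=k_0'(x)$. In the second case, it shows that the cover has genus zero and is totally ramified over $0$ and $\infty$. The two points above them are rational and fixed by $\phi$. A function $y$ whose divisor is their difference satisfies $k'=k_0'(y)$ and $\phi(y)/y\in k_0'$.
\end{proof}

\emph{In all statements about algorithms, $C$ is the algebraic closure of a finitely generated field given by generators and relations.} This is no restriction, because Picard--Vessiot rings and Galois groups are compatible with extension of the algebraically closed field of constants \cite{CHS}. Abelian varieties are given by projective equations and a group law.

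We use freely the standard algorithms of commutative algebra: factorization, Gr\"obner bases, radicals and primary decomposition, divisors of rational functions, the spaces $H^0(\cA,\mathcal O(D))$, and $C$-linear relations between elements of $k$. In particular, linear equivalence of divisors is decidable. All our objects range over effectively enumerable sets. So an object that is known to exist, and that can be recognized by a finite computation, can be found. We then say that it is found \emph{by enumeration}.

\section{Points and divisors on abelian varieties}\label{sec3}

\subsection{Relations between points}

The \emph{relation lattice} of elements $z_1,\dots,z_s$ of an abelian group is $\{\nu\in\ZZ^s:\sum\nu_iz_i=0\}$. Over number fields, the next lemma follows from Masser's bounds \cite{Mas}. We give the classical argument by descent, which works in general.

\begin{Lemma}\label{points}
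Let $\Gamma$ be $\Gm$ or an abelian variety. The relation lattice $\Lambda$ of given points $z_1,\dots,z_s\in\Gamma(C)$ is computable.
\end{Lemma}

\begin{proof}
We write $\Gamma$ additively. Let $F$ be a finitely generated field of definition for $\Gamma$ and the $z_i$. Let $\Omega$ be the group of $w\in\Gamma(F)$ such that $2^jw\in\sum\ZZ z_i$ for some $j\geq 0$. It is finitely generated. For an abelian variety, this is the Mordell--Weil--N\'eron theorem. For $\Gm$, it holds because $\Omega$ consists of units of a normal finitely generated ring. See \cite[Chapters~2 and~6]{Lang83}.

By factorization over $F$, we can find all halves in $\Gamma(F)$ of a given point. Repeated halving of $0$ gives the finite group $T$ of points of $2$-power order in $\Gamma(F)$. By enumeration, find $w_1,\dots,w_t\in\Gamma(F)$ and integers $e\ge1$ and $c_{ij}$ such that:
\begin{itemize}
\item no non-empty subsum of the $w_j$ lies in $2\Gamma(F)+T$;
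\item $ez_i=\sum_jc_{ij}w_j$ for all $i$.
\end{itemize}
Such data exist: take a basis of $\Omega$ modulo torsion. The $w_j$ are independent, since dividing a relation by the largest possible power of $2$ would contradict the first condition. So $\Lambda'=\{\nu:\sum_i\nu_ic_{ij}=0\text{ for all }j\}$ satisfies $e\Lambda'\subset\Lambda\subset\Lambda'$. It remains to test one representative of each class of $\Lambda'/e\Lambda'$.
\end{proof}

\subsection{Relations between divisors}

Let $\cA\ne0$, and let $\ZZ h$ be dense. We write $\phi(D)=t_h^*D$ for a divisor $D$, so that $\dv\phi(f)=\phi(\dv f)$. For the following facts, see \cite[\S\S6, 8, 16]{Mum}. The map $\lambda_D\colon z\mapsto[t_z^*D-D]$ is a homomorphism of abelian varieties $\cA\to\Pic^0(\cA)$. It vanishes if and only if $[D]\in\Pic^0(\cA)$. If $D$ is ample, then $h^0(D)>0$ and $\lambda_D$ is an isogeny of degree $h^0(D)^2$. A non-zero effective divisor is nef and does not lie in $\Pic^0(\cA)$. We put
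\[
\partial D=[\phi(D)-D]=\lambda_D(h).
\]

\begin{Lemma}\label{partial}
The kernel of $\partial\colon\Pic(\cA)\to\Pic^0(\cA)$ is $\Pic^0(\cA)$, and $[\phi^j(D)-D]=j\,\partial D$ for all $j\in\ZZ$. If $D$ is effective and non-zero, then $\partial D$ has infinite order. In particular, every prime divisor has an infinite orbit.
\end{Lemma}

\begin{proof}
If $\lambda_D(h)=0$, then $\lambda_D=0$ because $\ZZ h$ is dense. Next, $\lambda_D(jh)=j\lambda_D(h)$. Finally, if $D$ is effective and non-zero, then $N\partial D=\partial(ND)\neq0$ for all $N\ge1$.
\end{proof}

Fix a hyperplane section $\Theta$ of $\cA$.

\begin{Lemma}\label{divisors}
One can compute:
\begin{enumerate}
\item the relation lattice in $\Pic(\cA)$ of given divisors $D_1,\dots,D_s$;
\item for given prime divisors $P$ and $P'$, the integer $j$ such that $\phi^j(P)=P'$, if there is one;
\item divisors $\Theta_1,\dots,\Theta_\rho$ forming a basis of $\NS(\cA)\otimes\mathbb Q$.
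\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Suppose first that all $D_i$ lie in $\Pic^0(\cA)$. Find points $z_i$ with $\lambda_\Theta(z_i)=[D_i]$ by enumeration, and put $e=h^0(\Theta)^2$. The required lattice lies between $e\Lambda'$ and $\Lambda'$, where $\Lambda'$ is the relation lattice of the points $ez_i$. We conclude by Lemma~\ref{points} and finitely many tests. In general, the relation lattice of the $\partial D_i$ consists of the $\nu$ such that $\sum\nu_iD_i$ lies in $\Pic^0(\cA)$. We apply the first case to find this lattice, and then again to the divisors given by a basis of it.

(2) The integer $j$ satisfies $[P'-P]=j\,\partial P$. By Lemma~\ref{partial} and (1), there is at most one candidate, which we compute and test.

(3) Poonen, Testa and van Luijk \cite{PTvL} proved that the geometric Picard number of a smooth projective variety over a finitely generated field of characteristic zero is computable, provided that the Tate conjecture holds for divisors on it. For abelian varieties, this conjecture is a theorem of Faltings \cite[Chapter~VI]{FW}. So we know $\rho$. By enumeration and (1), we find $\rho$ divisors with independent images under $\partial$.
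\end{proof}

For an elliptic curve, (3) is trivial: $\rho=1$ and $\Theta_1=\Theta$.

\section{Invariant lines}\label{sec4}

\subsection{Three auxiliary problems}

Consider the following problems over a difference field $k$.
\begin{itemize}
\item[(O)] Given $f\in k\setminus C$ and $g\in k$, find the integer $j$ such that $\phi^j(f)=g$, if there is one. It is necessarily unique.
\item[(R)] Given $a_1,\dots,a_s\in k^\times$, find their relation lattice in $k^\times/\Cob(k)$.
\item[(S)] Given a difference module $M$, find a basis of $\Soc(M)$ whose elements span invariant lines.
\end{itemize}

\begin{Theorem}\label{ORS}
There are algorithms for {\rm(O)}, {\rm(R)} and {\rm(S)} over every tower.
\end{Theorem}

The proof is by induction on the number of sums and products, and occupies this section. We begin with some consequences of (R) and (S). For a polynomial $L=\sum p_jT^j$ and an operator $\psi$, we write $L(\psi)=\sum p_j\psi^j$.

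\begin{Lemma}\label{conseq}
Suppose that {\rm(R)} and {\rm(S)} are solvable over $k$, and let $L\in k[T]$ be non-zero. The following objects are computable:
\begin{enumerate}
\item the $C$-space of fixed vectors of a difference module;
\item the $C$-space $\{y\in k:L(\phi)y\in F\}$, where $F\subset k$ is a given finite-dimensional $C$-space;
\item the $C$-space of solutions $w\in k^N$ of $P\phi(w)=Qw$, where $P$ and $Q$ are injective matrices over $k$ of the same size;
\item a finite set containing the class modulo $\Cob(k)$ of every $\gamma\in k^\times$ such that $L(\gamma\phi)y=0$ has a solution $y\in k^\times$.
\end{enumerate}
The spaces in {\rm(1)--(3)} are finite-dimensional. A finite set as in {\rm(4)} exists over any difference field.
\end{Lemma}

\begin{proof}
(1) Fixed vectors lie in $\Soc(M)=\bigoplus kv_i$, where $\Phi(v_i)=\lambda_iv_i$. They are spanned by the vectors $g_i^{-1}v_i$ for those $i$ such that $\lambda_i=\phi(g_i)/g_i$ for some $g_i$. We find these $i$ by (R), and the $g_i$ by enumeration.

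In (2) and (4), we may replace $y$ by an iterate and assume that $L$ has a non-zero constant term. Let $d=\deg L$. The case $d=0$ is trivial.

(2) Let $f_1,\dots,f_s$ be a basis of $F$. The equation $L(\phi)y=\sum c_if_i$, together with $\phi(c_i)=c_i$, is an invertible first-order system for $(y,\dots,\phi^{d-1}y,c_1,\dots,c_s)$. Apply (1).

(3) Choose a matrix $\pi$ such that $\pi P$ and $\pi Q$ are both invertible. Solve $\pi P\phi(w)=\pi Qw$ by (1), and impose the remaining equations, which are $C$-linear.

(4) Let $A_L$ be the companion matrix of $L$. The vector $Y=((\gamma\phi)^jy)_{0\le j<d}$ satisfies $A_L^{-1}\phi(Y)=\gamma^{-1}Y$. So $\gamma^{-1}$ is the class of an invariant line in a module which does not depend on $\gamma$.
\end{proof}

\subsection{The function field of an abelian variety}\label{sec:base}

Let $k=C(\cA)$. If $\cA=0$, then (O) is empty, (R) is Lemma~\ref{points}, and (S) is linear algebra. So we assume that $\cA\ne0$.

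For a non-zero vector or matrix $v$ over $k$ and a prime divisor $P$, let $\ord_P(v)$ be the minimum of the orders of the entries along $P$. Put $\dv v=\sum_P\ord_P(v)P$.

\begin{Proposition}\label{key}
Let $B\in\GL_n(k)$, and let $v\ne0$ satisfy $B\phi(v)=\lambda v$ with $\lambda\in k^\times$. There is a divisor $\Delta$ such that
\[
\dv B\le\Delta\le-\dv(B^{-1})\qquad\text{and}\qquad\partial(\dv v)=-[\Delta].
\]
In particular, $\Delta$ lies in a finite set that depends only on $B$, and $\Delta$ is supported on the poles of $B$ and $B^{-1}$.
\end{Proposition}

\begin{proof}
Put $w=\phi(v)$ and $\Delta=\dv(Bw)-\dv w$. The two inequalities follow from
\[
\ord_P(Bw)\ge\ord_P(B)+\ord_P(w),\qquad\ord_P(w)\ge\ord_P(B^{-1})+\ord_P(Bw).
\]
On the other hand, $\Delta=\dv\lambda+\dv v-\phi(\dv v)$.
\end{proof}

\begin{Proposition}\label{bound}
Given $B\in\GL_n(k)$, one can compute an integer $d$ such that every invariant line of $(k^n,B\phi)$ has a generator in $H^0(\cA,\mathcal O(d\Theta))^n$.
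\end{Proposition}

\begin{proof}
Let $kv$ be an invariant line. It suffices to treat separately each of the finitely many possible divisors $\Delta$ in Proposition~\ref{key}. A non-zero multiple of $\dv v$ is congruent to a combination of the $\Theta_j$ modulo $\Pic^0(\cA)$. Hence there is a relation
\[
N[\Delta]+\sum_j\nu_j\,\partial\Theta_j=0,\qquad N\ge1.
\]
By Lemma~\ref{divisors}, we can find such a relation, or else show that there is none and discard $\Delta$. Put $E=\sum\nu_j\Theta_j$. Then $\partial(N\dv v-E)=0$, so $N\dv v-E$ lies in $\Pic^0(\cA)$ by Lemma~\ref{partial}.

By enumeration, find $d\ge1$ such that $(Nd-1)\Theta+E$ is linearly equivalent to an effective divisor. Then $Nd\Theta+E$ is ample. Ampleness is a numerical property, so $d\Theta+\dv v$ is ample and has a non-zero section $f$. This means that $\dv(fv)\ge-d\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ORS} for $k=C(\cA)$]
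(O) Choose a pole $P$ of $f$. Then $\phi^j(P)$ must be a pole of $g$. Lemma~\ref{divisors}(2) leaves finitely many candidates for $j$.

(R) Write $a^\nu=\prod a_i^{\nu_i}$. We cut down $\ZZ^s$ in three steps. First, $\dv a^\nu$ has the form $\phi(D)-D$ if and only if its multiplicities sum to zero along each orbit of prime divisors. This defines a lattice, which is computable by Lemma~\ref{divisors}(2). Since orbits are infinite, $D=D_\nu$ is unique and additive in $\nu$. Second, $D_\nu$ must be the divisor of a function $g_\nu$. This defines a sublattice, which is computable by Lemma~\ref{divisors}(1). On this sublattice, $\nu\mapsto a^\nu g_\nu/\phi(g_\nu)$ is a homomorphism to $C^\times$. Its kernel is the required lattice, and Lemma~\ref{points} computes it.

(S) Take $d$ as in Proposition~\ref{bound}. Let $N\subset k^n$ be the span of the invariant lines found so far, starting with $N=0$. In the finite-dimensional $C$-space $H^0(\cA,\mathcal O(d\Theta))^n$, the conditions $v\wedge B\phi(v)=0$ and $v\notin N$ define an explicit constructible set. If it is empty, then $N=\Soc(M)$. Otherwise we add one of its points to our basis and repeat.
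\end{proof}

\subsection{Adjoining a sum or a product}\label{sec:step}

Let $K=k(x)$ be a tower, with $\phi(x)=x+\beta$ or $\phi(x)=\alpha x$. We assume that Theorem~\ref{ORS} holds for $k$, and we prove it for $K$.

\begin{Lemma}\label{orbits}
One can decide whether two ordinary polynomials $p$ and $q$ lie in the same orbit, and find the shift between them. Problems {\rm(O)} and {\rm(R)} are solvable over $K$.
\end{Lemma}

\begin{proof}
We first solve (O) for the elements $y=x+c$ in the sum case, and $y=cx^d$ with $c\ne0$, $d\ne0$ in the product case. Here $c\in k$. Put $y^*=\phi(y)-y$ or $y^*=\phi(y)/y$ respectively, so that $y^*\in k$. If $\phi^j(y)=y'$, then $y'$ has the same form and $\phi^j(y^*)=y'^*$. If $y^*\notin C$, then (O) over $k$ leaves at most one candidate for $j$. If $y^*\in C$, then $y'=y+jy^*$ or $y'=(y^*)^jy$. Since $y$ is not periodic, this also leaves at most one candidate. In the product case we find it by Lemma~\ref{points}.

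To $p=x^d+p_1x^{d-1}+\cdots$ attach $y_p=x+p_1/d$ in the sum case, and $y_p=p(0)/x^d$ in the product case. If $\phi^j(p)\in k^\times q$, then $\phi^j(y_p)=y_q$. This proves the first assertion.

(O) If $f\in k$, we use (O) over $k$. If an ordinary polynomial divides the numerator or the denominator of $f$, the first assertion leaves finitely many candidates for $j$. Otherwise, $x$ is a product and $f=cx^d$, and this case was treated above.

(R) The multiplicities of $a^\nu$ must sum to zero along each orbit of ordinary polynomials. On the lattice so defined, we can write uniquely
\[
a^\nu=c_\nu\,x^{e_\nu}\,\phi(g_\nu)/g_\nu .
\]
Here $c_\nu\in k^\times$, $g_\nu$ is a product of integer powers of ordinary polynomials, and $e_\nu=0$ in the sum case. All three depend homomorphically on $\nu$. If $c_\nu x^{e_\nu}=\phi(g)/g$, then $g$ has no ordinary factor, by Lemma~\ref{ordinary}. Hence $a^\nu\in\Cob(K)$ if and only if $e_\nu=0$ and $c_\nu$ lies in $\Cob(k)$ in the sum case, or in $\alpha^\ZZ\Cob(k)$ in the product case. We conclude by (R) over $k$.
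\end{proof}

For a non-zero $L\in k[x][T]$, we denote by $L^+\in k[T]$ and $L^-\in k[T]$ the coefficients of the highest and lowest powers of $x$ that occur in $L$.

\begin{Lemma}\label{sumbound}
Suppose that $x$ is a sum. Given a non-zero $L\in k[x][T]$, one can bound the degrees of the solutions $y\in k[x]$ of $L(\phi)y=0$.
\end{Lemma}

\begin{proof}
Let $e=\deg_xL$, and let $\delta$ be an indeterminate fixed by $\phi$. Apply $L(\phi)$ to the formal series $x^\delta\sum_{i\ge0}y_ix^{-i}$, using the rule $\phi(x^\delta)=x^\delta(1+\beta/x)^\delta$. The coefficient of $x^{\delta+e-i}$ vanishes if and only if
\begin{equation}\label{rec}
L^+(\phi)y_i+\sum_{j<i}L_{ij}(\phi)y_j=0,
\end{equation}
for certain computable $L_{ij}\in k[\delta][T]$. A polynomial solution of degree $d$ gives a solution of all the equations \eqref{rec} with $\delta=d$ and $y_0\ne0$.

Define finite-dimensional $C$-spaces $E_i\subset k$ by induction. Let $F_i$ be the $C$-span of the coefficients, with respect to $\delta$, of the elements $L_{ij}(\phi)y$ with $j<i$ and $y\in E_j$. Let $E_i=\{y:L^+(\phi)y\in F_i\}$. These spaces are computable by Lemma~\ref{conseq}(2). For any value of $\delta$ in $C$, a solution of \eqref{rec} has $y_i\in E_i$.

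The equations \eqref{rec} with $i\le t$ are thus a finite linear system over $C[\delta]$ on $E_0\times\dots\times E_t$. Let $V_t$ be its space of solutions over $C(\delta)$. Suppose that $y_0=0$ on $V_t$. Then the coordinates of $y_0$ are $C(\delta)$-linear combinations of the equations. The degree $d$ must be a pole of one of the coefficients of these combinations, and this gives the bound. We try $t=0,1,2,\dots$ in turn, and it remains to show that we eventually succeed.

Suppose not. The $V_t$ form an inverse system of finite-dimensional spaces, so their images in each $V_s$ stabilize. The stable image in $V_0$ is non-zero, and the stable images surject onto one another. Therefore the whole system \eqref{rec} has a solution with $y_i\in k(\delta)$ and $y_0\ne0$. In other words, the equation
\[
L\big((1+\beta/x)^{\delta}\phi\big)\,y=0
\]
has a non-zero solution in the difference field $F=k(\delta)(\!(1/x)\!)$. For $\gamma\in C$, the substitution $\delta\mapsto\delta+\gamma$ gives a non-zero solution of the same equation with exponent $\delta+\gamma$. By the last assertion of Lemma~\ref{conseq}, the elements $(1+\beta/x)^{\delta+\gamma}$ fall into finitely many classes modulo $\Cob(F)$. Since $C/\ZZ$ is infinite, we have
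\[
(1+\beta/x)^\gamma=\phi(g)/g
\]
for some $\gamma\in C\setminus\ZZ$ and some $g=g_0x^j(1+g_1/x+\cdots)\in F^\times$. The constant terms give $\phi(g_0)=g_0$, and the terms in $1/x$ give $(\gamma-j)\beta=\phi(g_1)-g_1$. So $x-g_1/(\gamma-j)$ is a constant of $K(\delta)$. This is absurd, because the constants of $K(\delta)$ are $C(\delta)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{ORS}]
It remains to solve (S) for $M=(K^n,B\phi)$. An invariant line has a generator $v\in k[x]^n$ with coprime entries. Write $B\phi(v)=\lambda v$. The entries of $\phi(v)$ are also coprime. So, as in Proposition~\ref{key},
\[
\ord_p(B)\le\ord_p(\lambda)\le-\ord_p(B^{-1})
\]
for every irreducible $p\in k[x]$. Hence $\lambda=cr$, where $c\in k^\times$ and $r$ lies in a computable finite set. We treat each $r$ separately. After replacing $B$ by $B/r$, the equation is
\begin{equation}\label{eqc}
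B\phi(v)=cv.
\end{equation}

Put $\psi=c^{-1}\phi$. Then $\psi^j(v)=B_jv$, where $B_0=I_n$ and $B_{j+1}=\phi(B_j)B^{-1}$. These matrices do not depend on $c$. A linear relation between the $i$th rows of $B_0,\dots,B_n$ gives a non-zero $L_i\in k[x][T]$, independent of $c$ and $v$, such that $L_i(\psi)v_i=0$.

Suppose that $x$ is a product. Some $v_i$ has a non-zero constant term $y$, and $L_i^-(c^{-1}\phi)y=0$. By Lemma~\ref{conseq}(4), the class of $c$ lies in a computable finite set. After multiplying $v$ by an element of $k^\times$, we may assume that $c$ itself lies in a computable finite set. Now let $v_i$ be any non-zero entry, with leading term $yx^d$. Then $L_i^+(\alpha^dc^{-1}\phi)y=0$, so the class of $\alpha^d$ lies in a computable finite set. The element $\alpha$ has infinite order modulo $\Cob(k)$, because $\alpha^j=\phi(g)/g$ would make $x^j/g$ constant. So (R) over $k$ bounds $d$.

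Suppose that $x$ is a sum. The leading coefficient $y$ of a non-zero entry $v_i$ satisfies $L_i^+(c^{-1}\phi)y=0$. As before, we may assume that $c$ lies in a computable finite set. For each such $c$, Lemma~\ref{sumbound} applied to the operators $L_i(\psi)$ bounds the degrees of the $v_i$.

In both cases, we are left with finitely many equations \eqref{eqc}, each with a known $c$ and a bound on $\deg v$. After clearing denominators, each is a system $P\phi(w)=Qw$ over $k$ for the vector $w$ of coefficients of $v$. The matrices $P$ and $Q$ are injective, so Lemma~\ref{conseq}(3) applies. The non-zero solutions span invariant lines, and together they span $\Soc(M)$. We extract a basis from them.
\end{proof}

\section{Computation of the difference Galois group}\label{sec5}

\subsection{Recognizing proper subgroups}

By Jordan's theorem, every finite subgroup of $\GL_d(C)$ has an abelian subgroup of index at most $J(d)$, for an explicit function $J$; see \cite[\S36]{CuR}.

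Let $H$ be a connected linear algebraic group with Lie algebra $\fh$, and put $d=\dim\fh$. Let $\chi_1,\dots,\chi_s$ be a basis of a subgroup of finite index of the character group of $H$. The space $W_1=C\oplus\Hom(H,\Ga)\subset C[H]$ is stable under right translation, with $g\cdot f=f+f(g)$ for $f\in\Hom(H,\Ga)$. We put
\begin{equation}\label{W}
W=W_1\oplus\bigoplus_{i\le d}{\textstyle\bigwedge^i}\fh\oplus\bigoplus_{j\le J(d)}\Sym^j(\fh^*).
\end{equation}

\begin{Proposition}\label{criterion}
A closed subgroup $G\subset H$ is equal to $H$ if and only if both of the following conditions hold:
\begin{enumerate}
\item[(i)] the restrictions of $\chi_1,\dots,\chi_s$ to $G$ are multiplicatively independent;
\item[(ii)] the $G$-stable lines and the $H$-stable lines of $W$ span subspaces of the same dimension.
\end{enumerate}
\end{Proposition}

\begin{proof}
The conditions are clearly necessary. Assume that they hold. The character group of $H$ is torsion-free, so (i) shows that no non-trivial character of $H$ is trivial on $G$, or even on $G^\circ$. By (ii), a $G$-stable line lies in the direct sum of the eigenspaces of $H$. Their characters remain distinct on $G$, so the line lies in one of them. Thus \emph{every $G$-stable line of $W$ is $H$-stable}.

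Apply this to the top exterior power of $\operatorname{Lie}(G)$. It shows that $\operatorname{Lie}(G)$ is $H$-stable, so $G^\circ$ is normal in $H$. Suppose that $H/G^\circ$ is non-trivial. It is connected and has no non-trivial character. Hence it has a quotient $Q$ which is either $\Ga$ or a simple adjoint group. The image of $G$ in $Q$ is finite.

If $Q=\Ga$, we get a non-zero $f\in\Hom(H,\Ga)$ which vanishes on $G$. The line $Cf\subset W_1$ is $G$-stable but not $H$-stable, a contradiction.

If $Q$ is simple, then $\operatorname{Lie}(Q)^*\subset\fh^*$ is an irreducible $H$-module of dimension at least three, on which $G$ acts through a finite group. So a subgroup of $G$ of index $j\le J(d)$ has an eigenvector $\xi$ in it. The product of the translates of $\xi$ by $j$ coset representatives spans a $G$-stable line in $\Sym^j(\fh^*)$. This line is $H$-stable, so $H$ permutes the linear factors up to scalars. Being connected, $H$ stabilizes $C\xi$, which is again a contradiction.
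\end{proof}

These data are computable from equations for $H$. Indeed, $H/[H,H]$ is the product of a torus and a vector group. By enumeration, we find characters and homomorphisms to $\Ga$ whose differentials together form a basis of $(\fh/[\fh,\fh])^*$. They provide the $\chi_i$ and a basis of $\Hom(H,\Ga)$. The $H$-stable lines of $W$ are spanned by the common eigenvectors of $\fh$.

\subsection{The algorithm}

By Remark~\ref{commutative}, the following statement contains Theorem~A.

\begin{Theorem}\label{main}
There is an algorithm which, given a tower $(k,\phi)$ and $A\in\GL_n(k)$, computes generators of a maximal $\phi$-stable ideal of $R_0$, and equations for the Galois group of $\phi(Y)=AY$.
\end{Theorem}

\begin{proof}
We enumerate the finite subsets of $R_0$, and keep those that generate a proper radical ideal $I$ with $\phi(I)=I$. Every maximal $\phi$-stable ideal occurs in this list. So it suffices to decide whether a given $I$ is maximal among the proper $\phi$-stable ideals. Put $R=R_0/I$ and $Z=\Spec R$.

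\emph{Step 1.} Compute the stabilizer $H\subset\GL_n(C)$ of $I$. To do so, reduce $f(Ug)$ modulo a Gr\"obner basis of $I$, for each generator $f$ and a generic matrix $g$, and expand the coefficients in a $C$-basis. Test whether $z^{-1}z'\in H_k$ for all geometric points $z,z'$ of $Z$; this is a radical membership problem. If not, then $Z$ is not an $H_k$-torsor and we reject $I$. From now on, $Z$ is an $H_k$-torsor.

\emph{Step 2.} The scheme $Z$ is smooth, so $R=R_1\times\dots\times R_m$ is a product of domains, which we compute. If $\phi$ does not permute the factors transitively, we reject $I$. Otherwise, the $\phi$-stable ideals of $R$ correspond bijectively to the $\phi^m$-stable ideals of $R_1$.

\emph{Step 3.} The ring $k'=R_1^{H^\circ}$ is a $\phi^m$-stable field of degree $[H:H^\circ]/m$ over $k$, and $Z_1=\Spec R_1$ is an $H^\circ$-torsor over $k'$. We find generators of $k'$ by enumeration. By Lemma~\ref{finite}, $(k',\phi^m)$ is isomorphic to a tower. We find such a tower and an isomorphism, again by enumeration.

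\emph{Step 4.} The ring $R_1$ is a quotient of $k'[U,\det(U)^{-1}]$, on which $\phi^m$ acts by
\[
\phi^m(U)=\phi^{m-1}(A)\cdots\phi(A)A\,U.
\]
Let $G_1$ be the Galois group of this system over $(k',\phi^m)$, taken with respect to some maximal $\phi^m$-stable ideal of $R_1$. By Lemma~\ref{torsor}, $G_1\subset H^\circ$. By that lemma and Step~2, $I$ is maximal if and only if $G_1=H^\circ$.

We decide this by Proposition~\ref{criterion}. Form the $\chi_i$ and the representation \eqref{W} for $H^\circ$. The modules $(\chi_i)_{Z_1}$ and $W_{Z_1}$ have known dimensions, so we can find bases of them by enumerating invariant elements. By Lemma~\ref{torsor}(2), condition (i) says that the classes of the rank one modules $(\chi_i)_{Z_1}$ are independent in $k'^\times/\Cob(k')$. This is an instance of (R). By the same lemma, the span of the $G_1$-stable lines of $W$ has dimension $\dim\Soc(W_{Z_1})$. So condition (ii) is an instance of (S). Both are decidable by Theorem~\ref{ORS}.

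When $I$ is accepted, the group $H$ of Step~1 is the Galois group.
\end{proof}

\section{Applications}\label{sec6}

\subsection{A closed formula for non-resonant systems}

We now take $k=\CC(\cA)$. No effectivity assumption is needed in this subsection or the next.

\begin{proof}[Proof of Theorem~B]
Let $H$ be the Zariski closure of the group generated by the values of $A$. Then $A$ is a morphism from $\cA\setminus\bigcup P_i$ to $H$. Hence $Z=H_k$ is a $\phi$-stable torsor in $\Spec R_0$, and $G\subset H$ by Lemma~\ref{torsor}. By Chevalley's theorem, $G$ is the stabilizer in $H$ of a line $\ell$ in some representation $\rho\colon H\to\GL(W)$.

The map $v\mapsto\rho(U)^{-1}v$ identifies $W_Z$ with $(k\otimes W,B\phi)$, where $B=\rho(A)^{-1}$. So $\ell$ corresponds to an invariant line $kv$ of this module, with
\begin{equation}\label{ell}
S\cdot\rho(U)^{-1}v=S\otimes\ell.
\end{equation}
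The matrices $B$ and $B^{-1}$ are regular outside the $P_i$. By Proposition~\ref{key}, $\partial(\dv v)$ therefore lies in the subgroup of $\Pic(\cA)$ generated by the $P_i$. By non-resonance, $\partial(\dv v)=0$. By Lemma~\ref{partial}, $\dv v$ lies in $\Pic^0(\cA)$.

For each non-zero entry $v_i$, the divisor $\dv v_i-\dv v$ is effective and lies in $\Pic^0(\cA)$, so it is zero. Thus the ratios of the non-zero entries are constant, and we may assume that $v\in W$. The invariance of $kv$ now says that every $\rho(A(z))$ stabilizes $\CC v$. So $H$ stabilizes $\CC v$, and \eqref{ell} gives $\ell=\CC v$. Hence $G=H$.

For the second assertion, let $h=\exp(u)$ with $u\in\operatorname{Lie}(\cA)(\Qb)$. We use the Schneider--Lang theorem: on an abelian variety over $\Qb$, the exponential of a non-zero algebraic tangent vector is not an algebraic point \cite[Chapter~III]{Lang66}. Suppose that $\partial D$ lies in the group generated by the $P_i$. These divisors are defined over $\Qb$, so $\partial D$ is an algebraic point of $\Pic^0(\cA)$. Like every homomorphism between abelian varieties over $\Qb$, the map $\lambda_D$ is defined over $\Qb$. Now
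\[
\partial D=\lambda_D(h)=\exp(d\lambda_D(u)).
\]
Therefore $d\lambda_D(u)=0$, and $\partial D=0$.
\end{proof}

\begin{Remark}
For a fixed matrix $A$, the resonant steps $h$ lie in a countable union of proper subvarieties of $\cA$. Some hypothesis is necessary: if $A=\phi(f)/f$ with $f$ non-constant, then the Galois group is trivial, while the values of $A$ generate $\CC^\times$.
\end{Remark}

\subsection{Discrete Lam\'e equations of any order}

Let $\cA=\CC/\Lambda$ be an elliptic curve, with Weierstrass function $\wp$ and invariants $g_2,g_3$. We now regard $h$ as a complex number.

\begin{Corollary}\label{lamen}
Suppose that $g_2,g_3\in\Qb$ and $h\in\Qb^\times$. Let $f\in\Qb(\wp,\wp')$ be non-constant, and let $n\geq2$. Then the Galois group of $\Delta_h^ny=fy$ is $\GL_n(\CC)$.
\end{Corollary}

\begin{proof}
By the Schneider--Lang theorem, the image of $h$ in $\cA$ is not an algebraic point, so it has infinite order. Theorem~B applies. The values of the system are the invertible companion matrices of the polynomials $(T-1)^n-c$, for $c\in\CC$. Any two of them differ by a right factor in $D=\{\operatorname{diag}(t,1,\dots,1):t\in\CC^\times\}$. So $G$ is the closure of the group generated by $D$ and one companion matrix $A_0$, whose trace is $n$.

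A $G$-stable subspace is $D$-stable, so it either contains $e_1$ or lies in the hyperplane $\{y_1=0\}$. In the first case it is $\CC^n$, because $e_1$ is a cyclic vector for $A_0$. In the second case it is zero, because $(A_0y)_i=y_{i+1}$ for $i<n$. Thus $G$ is irreducible.

By Clifford's theorem, $\CC^n$ is a direct sum of irreducible $G^\circ$-modules. The group $D\subset G^\circ$ acts non-trivially on exactly one of them. So that module occurs with multiplicity one, and hence all of them do. They are permuted transitively by the powers of $A_0$. Since $\operatorname{tr}A_0\ne0$, there is only one, and $G^\circ$ is irreducible. By a theorem of Kostant \cite[Theorem~1.2]{Katz}, an irreducible semisimple Lie subalgebra of $\mathfrak{gl}_n$ normalized by $D$ is $\mathfrak{sl}_n$. Hence $G$ contains $\SL_n(\CC)$ and $D$.
\end{proof}

\begin{Corollary}\label{onepole}
Let $h$ be any non-torsion step and let $b\in\CC^\times$. Let $a$ be a non-constant elliptic function with a single pole modulo $\Lambda$. Then the Galois group of $\phi^2y+a\phi y+by=0$ consists of the matrices whose determinant lies in the Zariski closure of $b^\ZZ$.
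\end{Corollary}

\begin{proof}
There is only one singular point, so the system is non-resonant. Its values are the matrices $\left(\begin{smallmatrix}0&1\\-b&-c\end{smallmatrix}\right)$ with $c\in\CC$. Their quotients give all upper unipotent matrices. Conjugation by the value with $c=0$ gives the lower ones. So the group contains $\SL_2(\CC)$, and all the values have determinant $b$.
\end{proof}

For $a=\alpha\wp+\beta$, this is \cite[Theorem~6.3]{DR}, without the hypothesis made there on the zeros of $a$.

\subsection{Change of base field}\label{sec:K}

The base field in \cite{DR} is $\mathcal K=\bigcup_{d\ge1}\mathrm M_{d\Lambda}$, where $\mathrm M_{d\Lambda}$ is the field of $d\Lambda$-periodic meromorphic functions. The Galois group over $\mathcal K$ is the Galois group over $\mathrm M_{d\Lambda}$ for all sufficiently divisible $d$. Non-resonance persists on $\CC/d\Lambda$, as one sees by projecting a relation to $\CC/\Lambda$. So Theorem~B and Corollaries~\ref{lamen} and~\ref{onepole} hold over $\mathcal K$ as well.

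In general, a suitable $d$ is computable. Apply Theorem~\ref{main} over $\mathrm M_\Lambda$, with result $S$ and $G$. Each factor of $S^{G^\circ}$ is the function field of an unramified cover of $\CC/\Lambda$, by the proof of Lemma~\ref{finite}. Its degree divides $d=[G:G^\circ]$, so it embeds in $\mathrm M_{d\Lambda}$. Therefore the Picard--Vessiot ring $S'$ over $\mathrm M_{d\Lambda}$ has geometrically irreducible components, which $\phi$ permutes transitively. A Picard--Vessiot quotient of $\mathcal K\otimes S'$ contains $S'$ and is integral over it. Its spectrum thus has full dimension and is a $\phi$-stable union of components, so the quotient is all of $\mathcal K\otimes S'$. Hence the group over $\mathcal K$ equals the group over $\mathrm M_{d\Lambda}$. Theorem~\ref{main} computes it, once the point $h\bmod d\Lambda$ is specified among the $d^2$ lifts of $h\bmod\Lambda$.

\subsection{Rational first integrals}

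A system over a tower $k$ defines a birational map of a vector bundle. On functions, this map is the extension of $\phi$ to $k(y)=k(y_1,\dots,y_n)$ given by $\phi(y)=Ay$. Its rational first integrals form the field $k(y)^\phi$.

\begin{Corollary}
The number of algebraically independent rational first integrals of this map is computable. It equals $n$ minus the largest dimension of a $G$-orbit in $C^n$.
\end{Corollary}

\begin{proof}
Let $L$ be the total ring of fractions of $S$. It is a product of fields permuted transitively by $\phi$, with $L^\phi=C$ and $L^G=k$ \cite[Chapter~1]{vdPS}. The entries of $c=U^{-1}y$ are fixed by $\phi$, and $L(y)=L(c)$. So $L(y)^\phi=C(c)$. Taking $G$-invariants gives $k(y)^\phi=C(c)^G$, where $G$ acts linearly on $c$. By Rosenlicht's theorem, the transcendence degree of this field is the codimension of a generic orbit. It is computable from $G$, which Theorem~\ref{main} provides.
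\end{proof}

\end{document}
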